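\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amssymb,cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[]{Eigenvalue asymptotics for a Robin problem\\ with a large parameter\\ in arbitrary curvilinear polygons}
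\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^2$ be a domain with a compact Lipschitz boundary made of finitely many $C^3$ arcs. We determine each eigenvalue of the Laplacian in $\Omega$ with the Robin condition $\partial u/\partial\nu+\beta u=0$ up to a bounded remainder as $\beta\to+\infty$, with no assumption on the angles or on the curvature. The eigenvalues created by the convex corners have explicit two-term asymptotics. The following ones are described by a Schr\"odinger operator on the boundary, with an explicit $\delta$-coupling at the corners of opening $\pi/(2n-1)$ and the Dirichlet condition at all other corners.
\end{abstract}

\maketitle

\section{Introduction}

Consider an open connected set $\Omega\subset\RR^2$ whose boundary $\Sigma$ is compact, Lipschitz and piecewise smooth, with inward unit normal $\nu$. Given $\beta>0$, we write $H_\beta$ for the Laplacian subject to $\partial u/\partial\nu+\beta u=0$ on $\Sigma$, that is, for the self-adjoint operator in $L^2(\Omega)$ with the quadratic form
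\[
\int_\Omega|\nabla u|^2\,\dd x-\beta\int_\Sigma u^2\,\dd s,\qquad u\in H^1(\Omega).
\]
We work with real function spaces. The eigenvalues of $H_\beta$, repeated according to multiplicity, are denoted by $E_1(\beta)\le E_2(\beta)\le\dots$. For unbounded $\Omega$ only those below the essential spectrum $[0,+\infty)$ are counted. Our subject is the limit $\beta\to+\infty$.

The leading term of $E_1(\beta)$ was studied in \cite{los,lp}. For piecewise $C^4$ boundaries without convex corners, Pankrashkin \cite{p13} proved that
\begin{equation}\label{eq-old}
E_1(\beta)=-\beta^2-\gamma_\mx\beta+O(\beta^{2/3}),
\end{equation}
where $\gamma_\mx$ is the maximal curvature. For smooth boundaries this was extended to all $E_j$ in \cite{emp}, and a full expansion for a single non-degenerate maximum of the curvature $\gamma$ was found in \cite{hk}. By \cite{pp}, in the smooth case $E_j(\beta)+\beta^2$ is, up to $O(1)$, the $j$th eigenvalue of $-\dd^2/\dd s^2-\beta\gamma$ on $\Sigma$.

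Less is known when there are corners. Khalile \cite{kh} showed that the convex corners create finitely many eigenvalues of the form $-k^2\beta^2+O(\beta^{4/3})$ with $k>1$, where $-k^2$ is an eigenvalue of an infinite sector; see also \cite{bp,kp}. The sector eigenvalues are explicit \cite{ursell,kmz,lyal}. The subsequent $E_j$ were treated in \cite{p15} for the exterior of a convex polygon, and then by Khalile, Ourmi\`eres-Bonafos and Pankrashkin \cite{kobp}, whose work is the closest to ours. They obtain an effective operator with Dirichlet conditions at the corners under two hypotheses. First, all convex corners must be \emph{non-resonant}. Second, either $\gamma_\mx$ is not attained at a corner, and the remainder is $O(1)$, or each side has constant curvature, and the remainder is $O(\beta^{-1/2}\log\beta)$. Recently Pankrashkin \cite{p26} proved that the first hypothesis fails exactly for the openings $\pi/3,\pi/5,\dots$. Resonant corners and general curvatures were left open. Here we remove both hypotheses, and we also find the second term for the eigenvalues created by the corners.

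We now fix the setting. The boundary $\Sigma$ is a finite union of closed $C^3$ arcs, called sides, which meet only at their endpoints, called vertices. If $\Gamma$ is the arc length parametrization of a side, the curvature is defined by $\Gamma''=\gamma\nu$, and $\gamma_\mx$ is its maximum over all closed sides. At a vertex $P$ two sides meet at an interior angle $2\theta_P\in(0,2\pi)$; the value $\pi$ is allowed. Their curvatures at $P$ are $\gamma_P^\pm$, and $\bar\gamma_P:=(\gamma_P^++\gamma_P^-)/2$. For $n\in\NN$ with $(2n-1)\theta\le\pi/2$ put
\[
\sigma_n(\theta):=\sum_{i=1}^{n-1}\sum_{j=1}^{n}\frac{1}{\cos((2i-1)\theta)+\cos((2j-1)\theta)},\qquad\text{so that }\sigma_1=0 .
\]
Let $\cI$ be the set of pairs $(P,n)$ with $(2n-1)\theta_P<\pi/2$, and let $K:=\#\cI$.

\begin{theorem}\label{thm1}
As $\beta\to+\infty$, the eigenvalues $E_1(\beta),\dots,E_K(\beta)$ differ by $O(1)$ from the numbers
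\[
-\frac{\beta^2+\big[1+4\cos((2n-1)\theta_P)\,\sigma_n(\theta_P)\big]\bar\gamma_P\,\beta}{\sin^2((2n-1)\theta_P)},\qquad (P,n)\in\cI,
\]
arranged in non-decreasing order.
\end{theorem}

Call a vertex $P$ \emph{resonant} if $(2n-1)\theta_P=\pi/2$ for some $n\in\NN$, and in that case set $\alpha_P:=4\sigma_n(\theta_P)$. For example, $\alpha_P=0$ for the opening $\pi$ and $\alpha_P=4\sqrt3$ for the opening $\pi/3$. Let $\Lambda_1(\beta)\le\Lambda_2(\beta)\le\dots$ be the eigenvalues of the operator in $L^2(\Sigma)$ with the form
\[
\int_\Sigma\Big(f'^2+\beta(\gamma_\mx-\gamma)f^2\Big)\dd s-\gamma_\mx\sum_{P\text{ resonant}}\alpha_Pf(P)^2,
\]
defined on the functions $f\in H^1(\Sigma)$ which vanish at all non-resonant vertices. (These functions are continuous on $\Sigma$.)

\begin{theorem}\label{thm2}
There are $c,C,\beta_0>0$ such that for all $\beta\ge\beta_0$ and all $n$ with $\Lambda_n(\beta)\le c\beta^2$ one has
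\[
\Big|E_{K+n}(\beta)+\beta^2+\gamma_\mx\beta+\frac{\gamma_\mx^2}{2}-\Lambda_n(\beta)\Big|\le C\,\frac{\big(1+|\Lambda_n(\beta)|\big)^{3/2}}{\beta}.
\]
For fixed $n$ the right-hand side is always $O(1)$. It is $o(1)$ if $\gamma'$ vanishes at some point of a closed side where $\gamma=\gamma_\mx$, and it is $O(1/\beta)$ if $\gamma=\gamma_\mx$ on some arc.
\end{theorem}

For the principal eigenvalue this gives the following extension of \eqref{eq-old}.

\begin{corollary}\label{cor}
\textup{(i)} If there are convex corners and $2\theta$ is the smallest opening, then
\[
E_1(\beta)=-\frac{\beta^2+\beta\max\{\bar\gamma_P:\theta_P=\theta\}}{\sin^2\theta}+O(1).
\]

\textup{(ii)} If there are no convex corners, then $E_1(\beta)=-\beta^2-\gamma_\mx\beta+\Lambda_1(\beta)+O(1)$.

\textup{(iii)} In case \textup{(ii)}, suppose that $\gamma_\mx$ is attained only at ends of sides lying at corners of opening larger than $\pi$, and that the minimum $\gamma_1$ of $|\gamma'|$ over these ends is positive. If $-\mathrm a_1$ is the first zero of the Airy function, then
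\[
E_1(\beta)=-\beta^2-\gamma_\mx\beta+\mathrm a_1(\gamma_1\beta)^{2/3}+o(\beta^{2/3}).
\]
In particular, the exponent $2/3$ in \eqref{eq-old} is optimal.
\end{corollary}

An Airy term as in (iii) was found in \cite{p24} for a mixed Robin--Neumann problem in smooth domains. The principle that bounded solutions at the threshold determine the vertex conditions comes from the theory of thin waveguides \cite{grieser}. The comparison of operators through an identification map, as in \cite{post}, was used for the Robin problem in \cite{p15,kobp}. Our main tools are a coercivity estimate in sectors valid for all angles and an exact calculation of the effect of the curvature on the sector modes. Both are given in Section~\ref{sec2}. They are transferred to $\Omega$ in Section~\ref{sec3}, and the proofs are completed in Section~\ref{sec4}.

\section{The model problem in sectors}\label{sec2}

Let $\theta\in(0,\pi)$, let $S$ be the sector $|\varphi|<\theta$ in the polar coordinates $(r,\varphi)$, and put
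\[
q(u,v):=\int_S(\nabla u\cdot\nabla v+uv)\,\dd x-\int_{\partial S}uv\,\dd s .
\]
For any bilinear form we abbreviate $q(u):=q(u,u)$. The operator defined by $q$ on $H^1(S)$ has essential spectrum $[0,+\infty)$, see \cite{kp}.

We parametrize $\partial S$ by the signed arc length $s\in\RR$, with $s=0$ at the vertex. Each of the two rays determines Cartesian coordinates $(s,t)$, where $t$ is measured along the inward normal. Fix $a>0$ with $\arctan a<\theta/2$. The set $D:=\{0<t<a|s|\}$ consists of two disjoint cones. Put
\[
\phi_0:=\sqrt2\,e^{-t},\qquad \phi:=\sqrt2\,\big(e^{-t}-e^{-a|s|}\big)\quad\text{in }D,
\]
and extend both functions by zero. Then $\phi$ is Lipschitz on $S$. For $u\in H^1(0,a|s|)$ we have
\begin{equation}\label{eq-trans}
\int_0^{a|s|}(\partial_t\phi_0\,u'+\phi_0u)\,\dd t-\sqrt2\,u(0)=-\sqrt2\,e^{-a|s|}u(a|s|).
\end{equation}

For $(2n-1)\theta\le\pi/2$ let $k=k_n:=1/\sin((2n-1)\theta)$. The solutions of Ursell \cite{ursell} are
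\[
\psi_n:=\sum_{|j|<n}d_{|j|}\,e^{-kr\cos(\varphi-2j\theta)},\qquad d_j:=\frac{k\sin((2j-1)\theta)-1}{k\sin((2j-1)\theta)+1}\,d_{j-1},\quad d_0\ne0 .
\]
The terms with indices $j$ and $1-j$ have proportional traces on $\varphi=\theta$. Grouping them and using $d_n=0$, one checks that $u=\psi_n$ solves
\begin{equation}\label{eq-bvp}
\Delta u=k^2u\ \text{ in }S,\qquad \partial u/\partial\nu+u=0\ \text{ on }\partial S .
\end{equation}
If $k_n>1$, then $\psi_n$ decays exponentially, and we normalize it in $L^2(S)$. If $k_n=1$, then $\theta$ is resonant; we take $d_{n-1}=\sqrt2$ and write $\psi:=\psi_n$. The function $\zeta:=\psi-\phi$ and its gradient then decay exponentially. For non-resonant $\theta$ we set $\zeta:=0$. Finally, define
\[
Jf:=f(s)\phi+\zeta\int_0^1f\,\dd s,\qquad \hat q(v):=q(v)+\sum_{k_n>1}k_n^2\langle v,\psi_n\rangle^2 .
\]
Note that $J1=\psi$ in the resonant case. The first aim of this section is the following estimate.

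\begin{lemma}\label{lem-coer}
There are $c_0,R>0$, depending on $\theta$ and $a$ only, such that each $v\in H^1(S)$ can be written as $v=Jf+z$ with $f\in H^1(\RR)$, with $f(0)=0$ if $\theta$ is non-resonant, and with
\[
\hat q(v)\ge c_0\big(\|f'\|^2+\|z\|^2_{H^1(S)}\big).
\]
Moreover, $f(s)=0$ whenever $|s|\ge R$ and $v(s,\cdot)=0$ on $(0,1)$.
\end{lemma}

We begin by classifying the solutions of \eqref{eq-bvp}. For eigenfunctions the classification is due to \cite{kmz}, and the angles admitting a bounded solution with $k=1$ were determined in \cite{p26}. We need uniqueness in a larger class, as well as formula \eqref{eq-lap}, so we give a direct proof. It rests on a functional equation of Malyuzhinets type, cf.\ \cite{lyal}.

\begin{lemma}\label{lem-liou}
Let $k\ge1$, and let $u\not\equiv0$ be a weak solution of \eqref{eq-bvp} of the form $u=f\phi+z$ with $f'\in L^2(\RR)$ and $z\in H^1(S)$. Then $k=k_n$ for some $n$ with $(2n-1)\theta\le\pi/2$, and $u$ is a multiple of $\psi_n$. The trace $y$ of $\psi_n$ on either ray satisfies
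\begin{equation}\label{eq-lap}
\int_0^\infty y(s)e^{-ws}\dd s=\frac{y(0)B(w)}{w+p_n},\qquad B(w):=\prod_{j<n}\frac{w-p_j}{w+p_j},
\end{equation}
for $\Re w>0$, where $p_j:=k_n\cos((2j-1)\theta)$.
\end{lemma}

\begin{proof}
Let $\chi_\rho(x):=\chi(|x|/\rho)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $f(s)=o(|s|^{1/2})$, we have
\begin{equation}\label{eq-cut}
q(\chi_\rho u)+(k^2-1)\|\chi_\rho u\|^2=\int_S|\nabla\chi_\rho|^2u^2\,\dd x\to0\quad\text{as }\rho\to\infty .
\end{equation}
Recall that $\int_0^\infty(v'^2+v^2)\ge v(0)^2$ for $v\in H^1(0,\infty)$. If $\theta\ge\pi/2$, then $S$ splits into two quadrants $\{t>0\}$ adjacent to the rays and a wedge, which is empty for $\theta=\pi/2$. Applying the last inequality in the variable $t$, we see from \eqref{eq-cut} that $\partial_su=0$ in the quadrants and $u=0$ in the wedge. This forces $\theta=\pi/2$, $k=1$ and $u=\mathrm{const}\cdot e^{-t}$, as claimed.

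Let $\theta<\pi/2$. The part of $u$ which is odd with respect to the bisector is a solution of the same class and vanishes on the bisector. The same argument shows that it is independent of $s$ in each half of $S$, so it is zero. Thus $u$ is even.

Place one half of $S$ at $0<\varphi<\theta$, with the Robin condition on $\varphi=0$ and the Neumann condition on $\varphi=\theta$. Put
\[
F(\tau):=\int_0^\infty u|_{\varphi=0}\,e^{-kr\cos\tau}\dd r,\qquad G(\tau):=\int_0^\infty u|_{\varphi=\theta}\,e^{-kr\cos\tau}\dd r .
\]
These functions are even and holomorphic for $|\Re\tau|<\pi/2$, and they are real on both axes. By unique continuation $F\not\equiv0$. The first trace is the sum of an $L^2$ function and a function which is $O(1+\sqrt r)$, hence
\begin{equation}\label{eq-F}
|F(\tau)|\le C(\Re\cos\tau)^{-1/2}+C(\Re\cos\tau)^{-3/2}.
\end{equation}
Green's formula for $u$ and $e^{-kr\cos(\varphi-\tau)}$ gives, for $\theta-\pi/2<\Re\tau<\pi/2$,
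\[
Y(\tau):=(1-k\sin\tau)F(\tau)=k\sin(\theta-\tau)\,G(\tau-\theta).
\]
So $Y$ extends holomorphically to $-\pi/2<\Re\tau<\pi/2+\theta$ and is odd about $\theta$.

Consider $Z:=(1-k\sin\tau)F^2=Y^2/(1-k\sin\tau)$ in the half-strip $0\le\Re\tau\le\theta$, $\Im\tau\ge0$. It is bounded there by \eqref{eq-F}, and it is real on $[0,\theta]$. On both vertical sides $\Im(1-k\sin\tau)\le0$. As $F$ is real on the left side and $Y$ is purely imaginary on the right side, $\Im Z\le0$ on the whole boundary. By the Phragm\'en--Lindel\"of principle, $\Im Z\le 0$ in the half-strip. Also $Z(\theta)=0$ and $Z\not\equiv0$. The Taylor expansions of $Z$ at real points now show that $Z'<0$ on $(0,\theta)$ and that the zero at $\theta$ has order at most two; otherwise $\Im Z$ would be positive somewhere in the half-strip.

Consequently $Z>0$ on $[0,\theta)$. Hence $\vartheta:=\arcsin(1/k)\ge\theta$, and $Y$ has no zeros in $(-\theta,\theta)$. The zero of $Y$ at $\theta$ is simple, since otherwise its order would be at least three and that of $Z$ at least five.

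Next, $Y(\vartheta)=0$; for $k=1$ this follows from \eqref{eq-F}. Near $[\theta,\vartheta]$ the two symmetries give
\[
Y(\tau)=-\frac{1+k\sin(\tau-2\theta)}{1-k\sin(\tau-2\theta)}\,Y(\tau-2\theta),
\]
and the fraction is finite and positive for $\tau\in(\theta,\vartheta]$. Subtracting $2\theta$ from $\vartheta$ repeatedly, we pass through zeros of $Y$ and arrive at a zero in $(-\theta,\theta]$, which must be $\theta$. So $\vartheta=(2n-1)\theta$. The linear functional $u\mapsto Y'(\theta)$ vanishes on no non-trivial solution, therefore $u$ is a multiple of $\psi_n$.

Finally, $y$ is a combination of $e^{-p_js}$, $j\le n$, and we have just seen that $F((2j-1)\theta)=0$ for $j<n$. Thus the Laplace transform of $y$ is rational, has at most simple poles at the points $-p_j$, and vanishes at $p_1,\dots,p_{n-1}$ and at infinity. This gives \eqref{eq-lap}.
\end{proof}

It follows that the $\psi_n$ with $k_n>1$ are all the eigenfunctions of $q$ with negative eigenvalues. These eigenvalues are $1-k_n^2$, so $\hat q\ge0$.

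\begin{proof}[Proof of Lemma~\ref{lem-coer}]
Let $\Psi:=\psi$ in the resonant case and $\Psi:=\phi_0$ otherwise. Fix a large $R>1/a$ and put
\[
f_v(s):=\int_0^1v(s,t)\,\dd t\Big/\int_0^1\Psi(s,t)\,\dd t,\qquad|s|\ge R .
\]
In the resonant case let $f_v$ be affine on $[-R,R]$; then $f_\psi\equiv1$. Otherwise let $f_v(0)=0$, with $f_v$ affine on $[-R,0]$ and on $[0,R]$. Define the seminorm $\cN$ by $\cN(v)^2:=\|f_v'\|^2+\|v-Jf_v\|_{H^1}^2$. We first show that for some bounded set $S'\subset S$
\begin{equation}\label{eq-gard}
\cN(v)^2\le C\big(q(v)+\|v\|^2_{L^2(S')}\big).
\end{equation}

Write $f=f_v$, $D_R:=D\cap\{|s|>R\}$ and $\tilde v:=v-f\Psi$ on $D_R$. Each $\tilde v(s,\cdot)$ has a zero in $[0,1]$, whence $\tilde v(s,0)^2\le\tanh(1)\|\tilde v(s,\cdot)\|^2_{H^1(0,1)}$. As $\Psi-\phi_0$ and its gradient decay exponentially in $D$, \eqref{eq-trans} gives
\[
\int_0^{a|s|}\big((\partial_tv)^2+v^2\big)\dd t-v(s,0)^2\ge c\,\|\tilde v(s,\cdot)\|^2_{H^1(0,a|s|)}-Ce^{-c|s|}f^2 .
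\]
From the definition of $f$ we also have
\[
f'^2+\int_0^{a|s|}(\partial_s\tilde v)^2\,\dd t\le C\int_0^{a|s|}(\partial_sv)^2\,\dd t+Ce^{-c|s|}f^2 .
\]
Hence, with $\mathcal E:=\|f'\|^2_{L^2(|s|>R)}+\|\tilde v\|^2_{H^1(D_R)}+\|v\|^2_{H^1(S\setminus D_R)}$,
\[
q(v)\ge c\,\mathcal E-C\int_{|s|>R}e^{-c|s|}f^2\,\dd s-\int_{-R}^Rv(s,0)^2\,\dd s .
\]
On bounded parts of $\{|s|>R\}$ the $L^2$ norm of $f$ is controlled by a local $L^2$ norm of $v$, and $|f(s)-f(\pm R)|^2\le|s|\,\mathcal E$ for $\pm s>R$. Together with the trace inequality, this bounds the two negative terms by $\eps\mathcal E+C_\eps\|v\|^2_{L^2(S')}$ for any $\eps>0$, if $S'$ is large enough. The same facts give $\cN(v)^2\le C\mathcal E+C\|v\|^2_{L^2(S')}$, and \eqref{eq-gard} follows.

Suppose now that $\cN(v_i)\to1$ and $\hat q(v_i)\to0$. We may assume that $f_{v_i}(0)=0$. Indeed, in the resonant case $\langle\psi,\psi_n\rangle=0$ for $k_n>1$ by Green's formula, so $\hat q(\chi_\rho\psi)\to0$ as $\rho\to\infty$ by \eqref{eq-cut}. Also $\cN(\chi_\rho\psi)=O(\rho^{-1/2})$. Thus we can subtract $f_{v_i}(0)\chi_{\rho_i}\psi$ from $v_i$, with $\rho_i$ sufficiently large.

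Along a subsequence, $f_{v_i}'$ and $v_i-Jf_{v_i}$ converge weakly in $L^2$ and $H^1$ respectively. So $v_i$ converges in $L^2(S')$ to some $v=Jf+z$ with $f'\in L^2$, $z\in H^1$, $f=f_v$ and $f(0)=0$. By \eqref{eq-gard}, $v\ne0$. By the Cauchy--Schwarz inequality for $\hat q$, we have $\hat q(v,w)=0$ for all $w\in H^1(S)$ with bounded support, and also for $w=\psi_n$ with $k_n>1$. The latter choice gives $\langle v,\psi_n\rangle=0$, so $v$ solves \eqref{eq-bvp} with $k=1$. By Lemma~\ref{lem-liou}, $\theta$ is resonant and $v$ is a multiple of $\psi$. Since $f_v(0)=0$, we get $v=0$, a contradiction.
\end{proof}

The second aim of this section is to calculate the effect of bending the rays. Let $\gamma^\pm\in\RR$ and $\bar\gamma:=(\gamma^++\gamma^-)/2$. Let $X$ be a vector field which is smooth on $\overline S\setminus\{0\}$, homogeneous of degree two, and has the $(s,t)$-components $\gamma^\pm(-st,s^2/2)$ in the two cones of $D$. Write $X'$ for its Jacobi matrix. Let $S_\rho$ be the bounded part of $S$ cut off by the segments $|s|=\rho$ in $D$ and the arc centered at $0$ which joins their ends. With $k=k_n$ put
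\begin{gather*}
T:=\big(|\nabla\psi_n|^2+k^2\psi_n^2\big)I-2\nabla\psi_n\otimes\nabla\psi_n,\\
b_n:=\lim_{\rho\to\infty}\int_{S_\rho}\big(\operatorname{tr}(TX')+\bar\gamma k^2\psi_n^2\big)\dd x .
\end{gather*}

\begin{lemma}\label{lem-flux}
If $k_n>1$, then $b_n=-4\bar\gamma k_n^2\cos((2n-1)\theta)\,\sigma_n(\theta)$. If $k_n=1$ and $\gamma^+=\gamma^-$, then $b_n=-4\bar\gamma\,\sigma_n(\theta)$.
\end{lemma}

\begin{proof}
We have $\Div T=0$ and $\operatorname{tr}T=2k^2\psi_n^2$, so the integrand is the divergence of $T(X+\bar\gamma x/2)$. The flux through $\partial S_\rho\cap S$ tends to zero. This is clear for $k>1$. For $k=1$ the flux through each segment equals, up to exponentially small terms, $\bar\gamma\rho\int_0^\infty4e^{-2t}(\frac12-t)\dd t=0$.

Put $p:=p_n$, so that $p^2=k^2-1$, and $\eta:=y'+py$. On the rays the boundary condition gives $T_{st}=2yy'$ and $T_{tt}=y'^2+p^2y^2$. Therefore
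\[
b_n=-\bar\gamma\int_0^\infty\big(s^2(y'^2+p^2y^2)+2syy'\big)\dd s=-\bar\gamma\int_0^\infty\big(s^2\eta^2+2sy\eta\big)\dd s .
\]
By \eqref{eq-lap}, the Laplace transform of $s\eta$ is $-y(0)B'$. For $w=i\xi$ we have $|B|=1$ and $-B'/B=\sum_{j<n}2p_j/(p_j^2+\xi^2)$, which is the Fourier transform of $\sum_{j<n}e^{-p_j|s|}$. Plancherel's theorem gives
\[
\int_0^\infty s^2\eta^2\,\dd s=\sum_{i,j<n}\frac{2y(0)^2}{p_i+p_j},\qquad\int_0^\infty sy\eta\,\dd s=\sum_{i<n}\frac{y(0)^2}{p_i+p}.
\]
(For $p=0$ the second identity follows by letting $p\to0$ in \eqref{eq-lap} with $B$ fixed.) Thus $b_n=-2\bar\gamma\,y(0)^2\sigma_n(\theta)/k$.

If $k=1$, then $|y(0)|=|y(\infty)|=\sqrt2$ by \eqref{eq-lap}. If $k>1$, the divergence theorem for $Tx$ and \eqref{eq-lap} give $2k^2\|\psi_n\|^2=2\int_0^\infty y^2\dd s=y(0)^2/p$, so $y(0)^2=2k^2p$. Both formulas follow.
\end{proof}

\section{Comparison with the operator on the boundary}\label{sec3}

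Put $h:=1/\beta$, $\Omega_h:=\beta\Omega$ and $\Sigma_h:=\beta\Sigma$. The form
\[
\fa(u,v):=\int_{\Omega_h}\nabla u\cdot\nabla v\,\dd x-\int_{\Sigma_h}uv\,\dd s
\]
has the eigenvalues $h^2E_j(\beta)$. Let $\kappa(s):=h\gamma(hs)$ be the curvature of $\Sigma_h$, and put
\[
\kappa_*:=h\gamma_\mx,\qquad W:=\kappa_*-\kappa\in[0,Ch],\qquad\lambda:=1+\kappa_*+\kappa_*^2/2 .
\]
We introduce a spectral shift $m$ with $Mh^2\le m\le m_0$ and compare the forms
\begin{align*}
Q(u,v)&:=\fa(u,v)+(\lambda+m)\langle u,v\rangle,\\
l(f,g)&:=\int_{\Sigma_h}\big(f'g'+(W+m)fg\big)\dd s-\kappa_*\sum_{P\text{ resonant}}\alpha_Pf(P)g(P).
\end{align*}
Here $\dom l$ consists of the functions in $H^1(\Sigma_h)$ vanishing at the non-resonant vertices. The operator $L$ of $l$ has the eigenvalues $h^2\Lambda_n(\beta)+m$.

We fix $a$ suitable for all vertices. Then we choose a small $\delta>0$, then a large $M$ and a small $m_0$. The constants $c,C$ may depend on $\Omega,a,\delta$, but not on $h,m,M,m_0$. Note that $h\le m^{1/2}$.

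\subsection*{Charts}
Put the origin at a vertex $P$ and let $S$ be the tangent sector. Extend the two adjacent sides, of lengths $\ell^\pm$, slightly beyond $P$ as $C^3$ curves. Consider their tubular maps $\Phi^\pm(s,t):=\Gamma^\pm(s)+t\nu^\pm(s)$. Let $\Phi:=\chi\Phi^++(1-\chi)\Phi^-$, where $\chi$ is a smooth function of $\varphi$ equal to $1$ on one cone of $D$ and to $0$ on the other. Then $\Phi'=I+X'+O(|x|^2)$, with $X$ as in Lemma~\ref{lem-flux} for $\gamma^\pm=\gamma_P^\pm$. For small $\delta$, the map $\Phi$ is bi-Lipschitz from
\[
U:=\{x\in S:|x|<\delta\}\cup\{x\in D:\ t<\delta,\ |s|<\tfrac34\ell^\pm\}
\]
into $\Omega$, and it preserves the arc length on the boundary. The images of these maps cover a neighborhood of $\Sigma$ in $\Omega$. In the chart $x\mapsto h^{-1}\Phi(hx)$ of $\Omega_h$ we have
\[
\fa(u,v)=\int\nabla u\cdot A\nabla v\,\dd x-\int_{\partial S}uv\,\dd s,\qquad\langle u,v\rangle=\int\omega uv\,\dd x,
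\]
where
\begin{equation}\label{eq-metric}
\begin{gathered}
\omega=1+h\Div X+O(h^2|x|^2),\\
A=I+h\big((\Div X)I-X'-X'^{\,\top}\big)+O(h^2|x|^2),\\
\omega=1-\kappa t\quad\text{and}\quad A=\diag(\omega^{-1},\omega)\quad\text{in }D .
\end{gathered}
\end{equation}
Moreover, $|A-I|+|\omega-1|\le C_0\delta$ with $C_0$ independent of $\delta$. Outside $h^{-1}U$ we set $A=I$ and $\omega=1$.

Choose smooth functions $\chi_0$ and $\chi_P$ on $\overline\Omega$ whose squares sum to $1$, such that $\chi_0$ vanishes near $\Sigma$, while $\chi_P$ is supported in the chart of $P$ and equals $1$ near $P$. Let $\eta_P$ be a smooth cut-off equal to $1$ near $P$ and supported where $\chi_P=1$ and $|x|<\delta$. We carry these functions to $\Omega_h$ by dilation, so their derivatives of order $i$ are $O(h^i)$.

For $j=(P,n)\in\cI$ let $k_j:=k_n$ and $w_j:=\eta_P\psi_n$ in the chart of $P$. Put
\[
\hat Q(v):=Q(v)+\sum_{j\in\cI}k_j^2\langle v,w_j\rangle^2 .
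\]
Let $d(s)$ be the distance along $\Sigma_h$ to the nearest vertex. For $f\in L^2(\Sigma_h)$ define
\[
\cJ f:=\sqrt2\,f(s)\Big(e^{-t}-e^{-\min\{a\,d(s),\,\delta/(2h)\}}\Big)_++\sum_P\eta_P\,\zeta\int_0^1f\,\dd s .
\]
The first term is written in the tubular coordinates of the sides and is extended by zero. Each term of the sum is written in the chart of $P$. The map $\cJ$ sends $\dom l$ into $H^1(\Omega_h)$.

\subsection*{Norms}
Put $\|f\|_1^2:=\int(f'^2+(W+m)f^2)\dd s$. For large $M$ all sides of $\Sigma_h$ are longer than $m^{-1/2}$, hence
\begin{equation}\label{eq-sob}
\|f\|_\infty\le Cm^{-1/4}\|f\|_1,\qquad h\|f\|_\infty\le Cm^{1/4}\|f\|_1,\qquad h\|f\|^2_\infty\le CM^{-1/2}\|f\|_1^2 .
\end{equation}
In particular $\frac12\|f\|_1^2\le l(f)\le2\|f\|_1^2$. Call a resonant vertex \emph{deficient} if $\min\gamma_P^\pm<\gamma_\mx$. Fix $\eps_0>0$ much smaller than $a$ and than the decay rates of all the functions $\zeta$ and $\psi_n$ with $k_n>1$. Put
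\[
[f]^2:=\int e^{-\eps_0d(s)}f'^2\,\dd s,\qquad\{f\}:=[f]+m^{1/4}\|f\|_1+h^{1/2}\sum_{P\text{ deficient}}|f(P)| .
\]
By \eqref{eq-sob}, $\{f\}\le C\|f\|_1$. This section is devoted to the following result.

\begin{lemma}\label{lem-main}
With a suitable choice of $\delta,M,m_0$, the following holds for $f,g\in\dom l$ and $z\in H^1(\Omega_h)$.
\begin{enumerate}
\item[(a)] $\|\cJ f\|\le C\|f\|$, $\ \big|\|\cJ f\|^2-\|f\|^2\big|\le Cm^{-1/2}\|f\|_1^2$, and $|\langle\cJ f,w_j\rangle|\le C\{f\}$.
\item[(b)] $|Q(\cJ f,\cJ g)-l(f,g)|\le C\{f\}\{g\}$.
\item[(c)] If $f\in\dom L$, then
\[
\{f\}\le Cm^{-1/4}\|Lf\|,\qquad|Q(\cJ f,z)|\le Cm^{-1/4}\|Lf\|\,\|z\|_{H^1}.
\]
\item[(d)] Each $v\in H^1(\Omega_h)$ admits a decomposition $v=\cJ f+z$ with $f\in\dom l$ and $\|f\|_1^2+\|z\|_{H^1}^2\le C\hat Q(v)$.
\end{enumerate}
\end{lemma}

We start with a one-dimensional estimate. Second derivatives are taken on each side separately.

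\begin{lemma}\label{lem-1d}
For $f\in\dom L$ one has $\{f\}+\|f''\|\le Cm^{-1/4}\|Lf\|$.
\end{lemma}

\begin{proof}
Put $N:=m^{-1/4}\|Lf\|$. From $\|f\|_1^2\le2\langle Lf,f\rangle$ we get $m^{1/4}\|f\|_1\le2N$. As $f''=(W+m)f-Lf$, it follows that $\|f''\|\le C(h+m)^{1/2}\|f\|_1+\|Lf\|\le CN$.

Let $I$ be an interval of length $m^{-1/2}$ in a side. Take a Lipschitz function $\chi:\Sigma_h\to[0,1]$ with $\chi=1$ on $I$, with $|\chi'|\le m^{1/2}$, and with support of length at most $3m^{-1/2}$. We test the equation for $f$ with $\chi f/\sqrt{f^2+\eps^2}\in\dom l$, drop the non-negative term containing $f'^2$, and let $\eps\to0$. This gives
\[
\int_I(W+m)|f|\,\dd s\le C\big(m^{-1/4}\|Lf\|+m^{1/4}\|f'\|+h\|f\|_\infty\big)\le CN .
\]
Hence $\int_I|f''|\,\dd s\le CN$. Since $\min_I|f'|\le m^{1/4}\|f'\|$, we obtain $\|f'\|_\infty\le CN$, and so $[f]\le CN$.

Let $P$ be deficient. If $m\ge h$, then $h^{1/2}|f(P)|\le Cm^{1/4}\|f\|_1$ by \eqref{eq-sob}. If $m<h$, we use an interval $I'$ of length $h^{-1/2}<m^{-1/2}$ adjacent to $P$ on which $W\ge ch$. Then $h^{1/2}|f(P)|\le C\int_{I'}W|f|\,\dd s+\|f'\|_\infty\le CN$.
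\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-main}]
\emph{Step 1: localization.} To prove (a)--(c) we split $g=\sum\chi_P^2g$ and $z=\chi_0^2z+\sum\chi_P^2z$. The contribution of $\chi_0^2z$ is exponentially small. In each remaining term we may multiply $f$ by a cut-off supported in the chart of $P$. These operations increase $\|f\|_1$, $\{f\}$ and $\{f\}+\|f''\|$ at most by bounded factors, because $h\le m^{1/2}$. So it suffices to work in one chart.

In a chart we replace $\cJ$ by $J$, and we use the last line of \eqref{eq-metric} as if it held for all $t$, with the $t$-integrals stopped at $\delta/h$. This causes errors of order $e^{-c/h}$ times the product of the $H^1$ norms of the arguments. They are negligible since $m\ge h^2$, and we omit them. At a non-resonant vertex all terms below containing $f(0)$ or $g(0)$ are absent.

Taking gradients separately in $D$ and in $S\setminus\overline D$, we write
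\begin{equation}\label{eq-dec}
\begin{gathered}
Jf=f\phi_0+f(0)(\psi-\phi_0)+\rho_f,\\
\rho_f:=(f-f(0))(\phi-\phi_0)+\zeta\int_0^1(f-f(0))\,\dd s .
\end{gathered}
\end{equation}
The function $\psi-\phi_0$ and its gradient decay exponentially. By the weighted Hardy inequality $\int e^{-\eps_0|s|}(f-f(0))^2\dd s\le C[f]^2$, the piecewise $H^1$ norm of $e^{\eps_0|x|}\rho_f$ is at most $C[f]$.

The bound $\|Jf\|\le C\|f\|$ is clear, and \eqref{eq-dec} with \eqref{eq-sob} gives
\begin{equation}\label{eq-mass}
\Big|\langle Jf,Jg\rangle-\int fg\,\dd s\Big|\le Ch\|f\|\|g\|+C\|f\|_\infty\|g\|_\infty\le Cm^{-1/2}\|f\|_1\|g\|_1 .
\end{equation}
As $Jf=f(0)\psi+J(f-f(0))$ and $\int_S\psi\psi_n\,\dd x=0$ for $k_n>1$, we also have
\begin{equation}\label{eq-orth}
\Big|\int_SJf\,\psi_n\,\dd x\Big|\le C[f],\qquad|\langle Jf,w_j\rangle|\le C[f]+Ch\|f\|_\infty .
\end{equation}
This proves (a). For the other assertions we write $Q=q+\fr+m\langle\cdot,\cdot\rangle$ with
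\[
\fr(u,v):=\int_S\big(\nabla u\cdot(A-I)\nabla v+(\lambda\omega-1)uv\big)\dd x .
\]

\emph{Step 2: the form $q$.} Understand $q$ as the limit of the integrals over $S_\rho$. By Green's formula, $q(\psi,\cdot)$ vanishes on $H^1(S)$ and on all $Jg$ with $g$ bounded and $g'\in L^2$. So in $q(Jf,Jg)$ and $q(Jf,z)$ we may subtract $f(0)$ from $f$ and $g(0)$ from $g$. Then \eqref{eq-dec} and \eqref{eq-trans} give
\begin{gather}
q(Jf,Jg)=\int f'g'\,\dd s+O\big([f][g]\big),\label{eq-q1}\\
q(Jf,z)=\int_Df'\phi_0\,\partial_sz\,\dd x+O\big([f]\|z\|_{H^1}\big).\notag
\end{gather}
If $f$ is piecewise $H^2$, we integrate the last integral by parts in $s$. The boundary term lies on $t=a|s|$, where $\phi_0=\sqrt2e^{-a|s|}$. Hence
\begin{equation}\label{eq-q2}
|q(Jf,z)|\le C\big([f]+\|f''\|\big)\|z\|_{H^1}.
\end{equation}

\emph{Step 3: the form $\fr$.} Using \eqref{eq-metric} and integrating by parts in $t$, we find
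\begin{gather*}
\fr(f\phi_0,z)=\int_D\big((\omega^{-1}-1)f'\,\partial_sz+Vfz\big)\phi_0\,\dd x+O\big(h\|f\|_\infty\|z\|_{H^1}\big),\\
V:=\lambda-1-\kappa-(\lambda-1)\kappa t=W+O\big(h^2(1+t)\big).
\end{gather*}
We have $\|Wf\|\le Ch^{1/2}\|f\|_1$, and the coefficients of $\fr$ are $O(h(1+|x|))$. So \eqref{eq-dec} and \eqref{eq-sob} give
\begin{equation}\label{eq-r1}
|\fr(Jf,z)|+m|\langle Jf,z\rangle|\le Cm^{1/4}\|f\|_1\|z\|_{H^1}.
\end{equation}
Now (c) follows from \eqref{eq-q2}, \eqref{eq-r1} and Lemma~\ref{lem-1d}.

Next consider the integrand of $\fr(f\phi_0,g\phi_0)$, and integrate it over all $t>0$ instead of $0<t<a|s|$, with $\phi_0$ continued as $\sqrt2e^{-t}$. Since
\[
\int_0^\infty2e^{-2t}V\,\dd t=W+\frac{\kappa_*^2}2-\frac{(\lambda-1)\kappa}2=W\Big(1+\frac{\kappa_*}2\Big)+O(h^3),
\]
the result is $\int Wfg\,\dd s+O(h\|f\|_1\|g\|_1)$. Let $\cR(f,g)$ be the difference between $\fr(Jf,Jg)$ and this integral. By \eqref{eq-dec}, every term of $\cR$ contains a factor $O(h(1+|x|))$ and an exponentially decaying factor. Therefore $\cR(1,1)$ is well defined, it is $O(h)$, and
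\begin{equation}\label{eq-R}
\cR(f,g)=\cR(1,1)f(0)g(0)+O\Big(h\big(|f(0)|[g]+[f]|g(0)|+[f][g]\big)\Big).
\end{equation}

Let $P$ be resonant and not deficient, so that $\gamma_P^\pm=\gamma_\mx$. Replacing the coefficients in $\cR(1,1)$ by their first order terms from \eqref{eq-metric} causes an error $O(h^2)$. The subtracted integral then vanishes for each $s$, because $\int_0^\infty(1-2t)e^{-2t}\dd t=0$. What remains is $hb_n$. By Lemma~\ref{lem-flux},
\[
\cR(1,1)=-\kappa_*\alpha_P+O(h^2).
\]
At a deficient vertex we only use $\cR(1,1)=-\kappa_*\alpha_P+O(h)$. In view of \eqref{eq-sob}, in all cases
\[
\fr(Jf,Jg)=\int Wfg\,\dd s-\kappa_*\alpha_Pf(0)g(0)+O\big(\{f\}\{g\}\big).
\]
Together with \eqref{eq-q1} and \eqref{eq-mass} this proves (b). From \eqref{eq-R}, \eqref{eq-mass} and \eqref{eq-sob} we also obtain
\begin{equation}\label{eq-r2}
\fr(Jf)+m\|Jf\|^2\ge\int(W+m)f^2\,\dd s-C\big(M^{-1/2}+m^{1/2}\big)\|f\|_1^2 .
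\end{equation}

\emph{Step 4: proof of \textup{(d)}.} First let $v$ be supported in the support of some $\chi_P$. Write $v=Jf+z$ as in Lemma~\ref{lem-coer}. Then $f$ is supported in the chart and defines an element of $\dom l$. Put $N^2:=\|f\|_1^2+\|z\|^2_{H^1}$. We have $\langle v,w_j\rangle=\int_Sv\psi_n\,\dd x+O(m^{1/4}N)$ by \eqref{eq-metric} and \eqref{eq-sob}, and this integral is $O(N)$ by \eqref{eq-orth}. Using Lemma~\ref{lem-coer}, \eqref{eq-r1} and \eqref{eq-r2}, we get
\begin{align*}
\hat Q(v)\ge{}& c_0\big(\|f'\|^2+\|z\|_{H^1}^2\big)+\int(W+m)f^2\,\dd s\\
&-C_0\delta\|z\|^2_{H^1}-C\big(M^{-1/2}+m_0^{1/4}\big)N^2 .
\end{align*}
We fix $\delta$ with $C_0\delta<c_0/2$, and then take $M$ large and $m_0$ small. This gives $\hat Q(v)\ge cN^2$, which is (d) for such $v$. In particular, $\hat Q(v)\ge cm\|v\|^2$. If $v$ vanishes near $\Sigma_h$, both conclusions hold with $f=0$.

For general $v$ we use the IMS formula. Each $\chi_i$ equals $0$ or $1$ on the support of each $w_j$, so
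\[
\hat Q(v)=\sum_i\hat Q(\chi_iv)-O(h^2)\|v\|^2\ge(cm-Ch^2)\|v\|^2\ge h^2\|v\|^2
\]
for large $M$. Apply the same formula to the two Lipschitz functions $\chi_i^2$ and $(1-\chi_i^4)^{1/2}$. As $\hat Q\ge0$, it gives $\hat Q(\chi_i^2v)\le\hat Q(v)+Ch^2\|v\|^2\le C\hat Q(v)$. It remains to add up the decompositions of the functions $\chi_i^2v$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec4}

Let $\cW$ be the span of the functions $w_j$, $j\in\cI$. By \eqref{eq-metric} and the exponential decay of $\psi_n$, their Gram matrix is $I+O(h)$, their $H^1$ norms are bounded, and
\begin{equation}\label{eq-quasi}
\big|\fa(w_j,v)+k_j^2\langle w_j,v\rangle\big|\le Ch\|v\|_{H^1},\qquad v\in H^1(\Omega_h).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $j=(P,n)$, \eqref{eq-metric} gives
\[
\fa(w_j)+k_j^2\|w_j\|^2=h\int_S\operatorname{tr}(TX')\,\dd x+O(h^2)=h\big(b_n-\bar\gamma_Pk_j^2\big)+O(h^2).
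\]
By Lemma~\ref{lem-flux}, $h^{-2}\fa(w_j)/\|w_j\|^2$ is the number in the theorem up to $O(1)$. The matrices of $\fa$ and of the scalar product on $\cW$ are block diagonal, with one block for each vertex. The blocks have the form $\diag(-k_j^2)+O(h)$ and $I+O(h)$, and the $k_j$ within a block are distinct. So the eigenvalues of $\fa$ restricted to $\cW$ are $\fa(w_j)/\|w_j\|^2+O(h^2)$. They are upper bounds for $h^2E_1,\dots,h^2E_K$.

For the lower bound take $w\in\cW$ and $v\perp\cW$. By Lemma~\ref{lem-main}(d) with $m=Mh^2$ we have $\fa(v)\ge-(1+Ch)\|v\|^2$. The trace inequality gives $\|v\|_{H^1}^2\le2\fa(v)+C\|v\|^2$ uniformly in $h$, and \eqref{eq-quasi} gives $|\fa(w,v)|\le Ch\|w\|\|v\|_{H^1}$. Hence for small $\eps>0$
\[
\fa(w+v)\ge\fa(w)-C_\eps h^2\|w\|^2-(1+C\eps+Ch)\|v\|^2 .
\]
Choose $\eps$ with $1+C\eps<\min k_j^2$. The min-max principle then shows that the above upper bounds are exact up to $O(h^2)$.
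\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $m:=h^2(M+|\Lambda_n|)$. The numbers $\Lambda_n$ are bounded below uniformly, so $m\le m_0$ if $c$ is small and $\beta_0$ is large. The $n$th eigenvalue of $L$ is $\mu:=h^2\Lambda_n+m\in(0,2m]$. Let $\mu'$ be the $(K+n)$th min-max value of $Q$. It suffices to prove that
\begin{equation}\label{eq-goal}
|\mu'-\mu|\le Cm^{3/2}.
\end{equation}
Indeed, $\mu'$ then lies below the essential spectrum of $Q$, so $\mu'=h^2E_{K+n}+\lambda+m$. Division of \eqref{eq-goal} by $h^2$ gives the theorem.

\emph{Upper bound.} Let $f$ lie in the span of the first $n$ eigenfunctions of $L$, so that $\|Lf\|\le2m\|f\|$. Let $w\in\cW$. As all $k_j>1$, \eqref{eq-quasi} gives $Q(w)\le-c\|w\|^2$ for small $m_0$. For any $\tilde\mu\in[\mu,3m]$, Lemma~\ref{lem-main}(a)--(c) yields
\[
Q(\cJ f+w)-\tilde\mu\|\cJ f+w\|^2\le\big(\mu-\tilde\mu+Cm^{3/2}\big)\|f\|^2+Cm^{3/4}\|f\|\|w\|-c\|w\|^2 .
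\]
Take $\tilde\mu=\mu+C_1m^{3/2}$ with a large $C_1$, which is admissible for small $m_0$. Then the right-hand side is negative for $(f,w)\ne0$. So the functions $\cJ f+w$ form a space of dimension $K+n$, and $\mu'\le\mu+C_1m^{3/2}$.

\emph{Lower bound.} Let $\hat H$ be the operator of the positive definite form $\hat Q$. For $u\in L^2(\Omega_h)$ we have
\[
\langle u,\hat H^{-1}u\rangle=\sup_{v\in H^1(\Omega_h)}\big(2\langle u,v\rangle-\hat Q(v)\big).
\]
Put $f:=L^{-1}\cJ^*u$ and $N:=m^{-1/4}\|u\|$, and write $v=\cJ f+v_1$. Decompose $v_1=\cJ g+z$ by Lemma~\ref{lem-main}(d), so that $\{g\}+\|z\|_{H^1}\le C\hat Q(v_1)^{1/2}$. We have $\langle u,\cJ f\rangle=l(f)$, $\langle u,\cJ g\rangle=l(f,g)$ and $\{f\}\le CN$. Lemma~\ref{lem-main}(a)--(c) gives
\begin{align*}
2\langle u,v\rangle-\hat Q(v)&=2l(f)-\hat Q(\cJ f)+2\big(l(f,g)+\langle u,z\rangle-\hat Q(\cJ f,v_1)\big)-\hat Q(v_1)\\
&\le l(f)+CN^2+CN\hat Q(v_1)^{1/2}-\hat Q(v_1)\le l(f)+CN^2 .
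\end{align*}
This means that
\[
\hat H^{-1}\le\cJ L^{-1}\cJ^*+Cm^{-1/2}.
\]
The non-zero eigenvalues of $\cJ L^{-1}\cJ^*$ are those of $L^{-1/2}\cJ^*\cJ L^{-1/2}$. By Lemma~\ref{lem-main}(a), the latter operator is at most $L^{-1}+Cm^{-1/2}$. So the $n$th min-max value $\hat\mu$ of $\hat Q$ satisfies $\hat\mu^{-1}\le\mu^{-1}+Cm^{-1/2}$, whence $\hat\mu\ge\mu-Cm^{3/2}$. The forms $Q$ and $\hat Q$ agree on a subspace of codimension $K$, therefore $\mu'\ge\hat\mu$. This proves \eqref{eq-goal}.

Finally, fix $n$ and use test functions supported in an interval of length $\rho$ inside a side, adjacent to a point where $\gamma=\gamma_\mx$. They give
\[
\Lambda_n\le\pi^2n^2\rho^{-2}+\beta\sup(\gamma_\mx-\gamma),
\]
with the supremum taken over this interval. For $\rho=\beta^{-1/3}$ we get $\Lambda_n=O(\beta^{2/3})$. If $\gamma'$ vanishes at the point, the choice $\rho=t\beta^{-1/3}$ with arbitrarily large $t$ gives $\Lambda_n=o(\beta^{2/3})$. If $\gamma=\gamma_\mx$ on an arc, a fixed $\rho$ gives $\Lambda_n=O(1)$.
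\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm1}, since $\sigma_1=0$. Part (ii) is Theorem~\ref{thm2} with $K=0$.

For (iii) we apply Dirichlet--Neumann bracketing to $\Lambda_1$ at a small fixed distance from the ends of sides where $\gamma=\gamma_\mx$. Away from these ends the potential is at least $c\beta$. Near such an end we have the Dirichlet condition at $s=0$, and the potential lies between $(|\gamma'(0)|\mp\eps)\beta s$, with $\eps$ as small as we wish. For $b>0$, the lowest eigenvalue of $-\dd^2/\dd s^2+b\beta s$ on a fixed interval, with the Dirichlet condition at $0$ and either condition at the other end, is $(\mathrm a_1+o(1))(b\beta)^{2/3}$ by scaling. Thus $\Lambda_1=(\mathrm a_1+o(1))(\gamma_1\beta)^{2/3}$.
\end{proof}

\begin{remark}
If all sides have constant curvature, Theorem~\ref{thm2} has the remainder $O(1/\beta)$, and this order cannot be improved. For the square of side $\ell$ one has $K=4$ and $\Lambda_1=\pi^2/\ell^2$, while separation of variables gives
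\[
E_5(\beta)=-\beta^2+\frac{\pi^2}{\ell^2}+\frac{4\pi^2}{\ell^3\beta}+O(\beta^{-2}).
\]
For the equilateral triangle the effective operator is the Laplacian on the closed curve $\Sigma$, in agreement with the explicit solution discussed in \cite{kobp}. The $\delta$-coupling appears only for curved sides. For instance, the lens bounded by two arcs of radius $1$ meeting at the angle $\pi/3$ has $E_j(\beta)=-4\beta^2-4\beta+O(1)$ for $j=1,2$, and
\[
E_3(\beta)=-\beta^2-\beta-\tfrac12-\varkappa^2+O(1/\beta),\qquad\varkappa\tanh(\pi\varkappa/6)=2\sqrt3 .
\]
We have not identified the constant term in Theorem~\ref{thm1}, nor in Theorem~\ref{thm2} when $\Lambda_n$ is of exact order $\beta^{2/3}$.
\end{remark}

\end{document}
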